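\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\newtheorem*{main}{Main theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}
\def\kk{\mathbf k}\def\cH{\mathcal H}\def\cP{\mathcal P}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Nm}{N}
\begin{document}
\title[The $2$-class field tower of $\Q(\sqrt{2p},i)$]{Capitulation and finite and infinite $2$-class field towers of $\kk=\Q(\sqrt{2p},i)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\equiv1\bmod 8$ we determine the capitulation of $\kk=\Q(\sqrt{2p},i)$ in its unramified quadratic extensions. We then treat the case $(\frac2p)_4=(\frac p2)_4=1$. The $2$-class field tower of $\kk$ is finite for at least a quarter of these primes, and an explicit criterion shows that it is infinite for others, such as $p=9473$.

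\smallskip\noindent\textsc{R\'esum\'e.}
Nous d\'eterminons la capitulation de $\kk$ dans ses extensions quadratiques non ramifi\'ees. Lorsque $(\frac2p)_4=(\frac p2)_4=1$, sa $2$-tour est finie pour au moins un quart des $p$, mais elle peut \^etre infinie.
\end{abstract}
\maketitle

\section{Introduction}

The successive Hilbert $2$-class fields of a number field $k$ form a tower
$$k\subseteq k_2^{(1)}\subseteq k_2^{(2)}\subseteq\cdots,$$
whose union $k^\infty$ is the maximal unramified $2$-extension of $k$. Take $\kk=\Q(\sqrt{2p},i)$ with $p\equiv1\bmod8$ prime. Azizi and Taous \cite{AT} proved that $\kk^\infty/\kk$ is abelian when $(\frac2p)_4\ne(\frac p2)_4$. When both symbols are $-1$, their main theorem describes the Galois group, which is finite and metacyclic, and the capitulation. We know of no determination of the tower for the remaining primes,
$$\cP=\{p\equiv1\bmod 8:\ (\tfrac2p)_4=(\tfrac p2)_4=1\},$$
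which have density $1/16$.

We remove the hypothesis on the symbols from parts (1) and (3) of their theorem, and we show that both finite and infinite towers occur in $\cP$. Let $\zeta=e^{2\pi i/8}$. We shall see that each $p\in\cP$ is the norm of some $\pi\equiv1\bmod4$ in $\Z[\zeta]$. The following condition expresses the triviality of a R\'edei symbol.

\smallskip\noindent
(R) \emph{For some three distinct conjugates $\pi',\pi'',\pi'''$ of $\pi$, there are coprime $X,Y,Z\in\Z[\zeta]$ with $X^2=\pi'Y^2+\pi''Z^2$, and a square root $S$ of $\pi'$ modulo $\pi'''$, such that $X+SY$ is a nonzero square modulo $\pi'''$.}

\begin{main}
Let $p\equiv1\bmod8$ be prime, and write $p=\varpi\bar\varpi$ with $\varpi\equiv1\bmod4$ in $\Z[i]$. Let $\cH,\cH_1,\cH_2$ be the primes of $\kk$ above $1+i,\varpi,\bar\varpi$, and $\epsilon$ the fundamental unit of $\Q(\sqrt{2p})$.
\begin{enumerate}
\item The classes $[\cH]$ and $[\cH_1]=[\cH_2]$ have order $2$. They coincide if and only if $\Nm\epsilon=-1$.
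\item Let $s+t\sqrt{ip}$ and $s'+t'\sqrt{i\bar\varpi}$, with $s,t,s',t'\in\Z[i]$, be fundamental units of $\kk$ and $\Q(i,\sqrt{i\bar\varpi})$. The capitulation kernel in $\kk(\sqrt2)$ is $\langle[\cH]\rangle$ if $\Nm\epsilon=-1$. In $\kk(\sqrt\varpi)$ and $\kk(\sqrt{\bar\varpi})$ it is $\langle[\cH_1]\rangle$ if $(\frac2p)_4=(\frac p2)_4$ and $st'\equiv s't\bmod2$. In all other cases it consists of the four classes of order at most $2$.
\item If the narrow $2$-class numbers of $\Q(\sqrt{2p})$, $\Q(\sqrt{-2p})$ and $\Q(\sqrt{-p})$ all equal $8$, the tower of $\kk$ is finite. These primes lie in $\cP$ and have natural density $1/64$.
\item If these three numbers are divisible by $16$ and {\rm(R)} holds, the tower of $\kk$ is infinite. This is so for $p=9473$, and for every prime of the form $(512n^2-1023)^2+4096$ with $0<n\equiv1\bmod82$.
\end{enumerate}
\end{main}

Thus the proportion of primes $p\equiv1\bmod8$ known to give a finite tower rises from $3/4$ to $13/16$, and finiteness for all $p$ is false. We do not obtain a full classification, since (3) and (4) do not exhaust $\cP$. Part (4) gives infinitely many infinite towers under Bunyakovsky's conjecture for one quartic polynomial; we have not proved this unconditionally.

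Infinite towers with few ramified primes are usually built by making one prime split in a class field attached to the others, as in \cite{Sc}. Here only $p$ can vary, and we use instead the action of $\Gal(\Q(\zeta)/\Q)$ on a presentation of Koch's type \cite{Ko}. That R\'edei symbols are coefficients of such relations goes back to Morishita \cite{Mo}. The $16$-ranks of $\Q(\sqrt{-2p})$ and $\Q(\sqrt{-p})$ were equidistributed separately in \cite{KM} and \cite{Koy} by the method of \cite{FIMR}, and Milovic \cite{Mi} proved a twisted joint distribution. We need the untwisted one, which we obtain by adding a factorization of $2\times2$ matrices to their method.

We write $h(m)$ and $h^+(m)$ for the $2$-parts of the class number and narrow class number of $\Q(\sqrt m)$. We put $F=\Q(\zeta)$, $\omega=\zeta+\zeta^3=\sqrt{-2}$ and $\kk^*=F(\sqrt p)$. The nontrivial automorphisms $x,y,z$ of $F$ fix $\sqrt2,i,\omega$ respectively. Subgroups are closed, and $[a,b]=a^{-1}a^b$.

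\section{Preliminary results}

\begin{prop}[{\cite[\S\S3, 4 and Th\'eor\`eme 9]{AT}}]\label{AT}
The $2$-class group of $\kk$ has rank $2$. If $\Nm\epsilon=-1$, then $\epsilon$ is a fundamental unit of $\kk$ and two classes capitulate in $\kk^*$. Otherwise $\sqrt{i\epsilon}$ is a fundamental unit and four classes capitulate. If $(\frac2p)_4\neq(\frac p2)_4$, then $\kk^\infty/\kk$ is abelian. If $p\in\cP$, the $2$-class group of $\kk^*$ has rank $3$.
\end{prop}

\begin{prop}\label{LW}
Let $p\equiv1\bmod8$.
\begin{enumerate}
\item[(i)] {\rm(\cite{St}, \cite{KW}; see \cite[\S2]{Mi})} We have $8\mid h^+(2p)$ if and only if $p\in\cP$. If $16\mid h^+(2p)$, then $16\mid h(-2p)$.
\item[(ii)] {\rm\cite{LW}} If $p=u^2-2w^2$ with $u,w>0$ and $u\equiv1\bmod8$, then $16\mid h(-2p)$ if and only if $(\frac up)_4=1$.
\item[(iii)] {\rm\cite{LW}} If $8\mid h(-p)$ and $p=2u_1^2-w_1^2$ with $u_1,w_1>0$, then $16\mid h(-p)$ if and only if $(\frac{u_1}p)_4(\frac{2w_1}{u_1})=1$.
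\end{enumerate}
\end{prop}

The next statement uses that $F$ has class number $1$ and that its units modulo squares have rank $2$.

\begin{thm}[{\cite[Chapter 6 and Theorem 11.3]{Ko}}]\label{Koch}
Let $G_S$ be the Galois group of the maximal $2$-extension of $F$ unramified outside a finite set $S$ of odd primes. Suppose that inertia generators $\tau_{\mathfrak p}$, $\mathfrak p\in S$, generate $G_S$ minimally. Then $G_S$ is defined by the relations $\tau_{\mathfrak p}^{\Nm\mathfrak p-1}[\tau_{\mathfrak p}^{-1},\sigma_{\mathfrak p}^{-1}]$, where $\sigma_{\mathfrak p}$ lifts Frobenius, and at most two others.
\end{thm}

\begin{thm}[{Golod--Shafarevich, \cite[\S7.7]{Ko}}]\label{GS}
If a finite $2$-group of rank $d$ has a pro-$2$ presentation on $d$ generators with relations of Zassenhaus depths at least $n_1,n_2,\dots$, then $1-dt+\sum t^{n_j}>0$ for $0<t<1$.
\end{thm}

\begin{thm}[{\cite[Chapter 4]{DDMS}}]\label{pow}
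Let $A$ be a finitely generated pro-$2$ group with $[A,A]\subseteq A^4$. Its torsion elements form a finite subgroup with uniform quotient. The logarithms of any generating set span the Lie algebra of this quotient.
\end{thm}

Call $\alpha\in\Z[\zeta]$ \emph{balanced} if $|\alpha|\asymp|\alpha^y|$, with fixed constants.

\begin{thm}\label{an}
{\rm(i) \cite{Mit}} Fix $B$. The prime elements $\alpha\in\Z[\zeta]$ with $|\alpha|\le N_1$ and $|\alpha^y|\le N_2$, where $N_j\asymp N$, are equidistributed in the invertible classes to any modulus at most $(\log N)^B$, with error $O(N^4e^{-c\sqrt{\log N}})$.

{\rm(ii) \cite[\S3]{KM}} Let $\beta^*$ denote one of $\beta^y,\beta^z,\beta^y\beta^z$. There is $\theta>0$ such that, for bounded coefficients and odd balanced $\alpha,\beta$ of norms at most $X,Y$,
$$\sum_{\alpha,\beta}a_\alpha b_\beta\Big(\frac{\alpha}{\beta^*}\Big)\ll_\varepsilon(XY)^{1+\varepsilon}\min(X,Y)^{-\theta}.$$
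\end{thm}

\section{Capitulation in the quadratic extensions of $\kk$}

The following identity is classical; compare \cite{Ku}.

\begin{lem}\label{kub}
Let $\eta_0,\eta_1,\eta_2$ be units of the three intermediate fields of a biquadratic extension $L/\Q(i)$, with the same relative norm $n$ and $\eta_1\notin\Q(i)$. Then $\vartheta=\eta_0\eta_1\eta_2$ lies in $\Q(i)^\times L^{\times2}$.
\end{lem}
\begin{proof}
The element $\xi=\vartheta+n\sum\eta_j$ satisfies $\xi^2=\vartheta\big(\Tr_{L/\Q(i)}\vartheta+2n\sum(\eta_j+n/\eta_j)\big)$. Since $\eta_1+\eta_2\ne0$, we can make $\xi\neq0$ by changing the sign of $\eta_0$.
\end{proof}

\begin{thm}\label{cap}
Parts $(1)$ and $(2)$ of the main theorem hold.
\end{thm}
\begin{proof}
The squares of $\cH,\cH_1,\cH_2$ are principal, as is $\cH_1\cH_2=(\sqrt{ip})$. The norms of $\cH$ and $\cH_1$ to $\Q(\sqrt{-2p})$ are not principal. These ideals generate the strongly ambiguous classes of $\kk/\Q(i)$, whose number is $4/[\mu_4:\Nm E_\kk]$. The fundamental unit $\eta_0=s+t\sqrt{ip}$ has relative norm $\pm1$ if $\Nm\epsilon=-1$, and $\pm i$ otherwise. This proves (1).

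A capitulation kernel in a quadratic extension is killed by $2$. The ideal $\cH$ becomes $(1-\zeta)$ in $\kk^*$, so Proposition \ref{AT} settles this field. It also settles the case of unequal symbols, since the transfer of an abelian group to a subgroup of index $2$ is the squaring map. By complex conjugation, it remains to treat $L=\kk(\sqrt\varpi)$ with equal symbols.

The kernel contains $[\cH_1]$ and has order $2[E_\kk:\Nm_{L/\kk}E_L]$. Only one prime ramifies in $\Q(i,\sqrt\varpi)/\Q(i)$, so the ambiguous class number formula gives a unit of norm $i$ there. Hence the kernel has order $2$ exactly when some $\xi\in E_L$ has $\Nm_{L/\kk}\xi\in\eta_0\mu_4$.

From $(1+i)^2=2i$ we get $(\frac{1+i}\varpi)=(\frac2p)_4(\frac p2)_4=1$. So $\varpi$ is a square in $\Q_2(i)$, and $L$ embeds in $\Q_2(\zeta)$. Define the \emph{type} of a local unit to be its class in the four-group $(\Z_2[\zeta]/2)^\times/\langle i\rangle$. Squares have trivial type. So do the units of $\Q_2(i)$, which include those of $\Q(i,\sqrt\varpi)$. Put $\eta_1=s'+t'\sqrt{i\bar\varpi}$. Then $\eta_0\equiv s+t\zeta$ and $\eta_1\equiv s'+t'\zeta\bmod2$, so their types agree exactly when $st'\equiv s't\bmod2$. The type of $\eta_0$ is nontrivial: $t$ is an odd multiple of $1-i$ if $\Nm\epsilon=-1$, and is odd otherwise.

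If $\xi$ exists, the product of its three relative norms lies in $\xi^2\mu_4$. So the type of $\eta_0$ is a power of that of $\eta_1$, and the two agree.

Conversely, suppose the types agree. The norms of $\eta_0,\eta_1$ then agree up to sign, and we make them equal by multiplying $\eta_1$ by a power of $i$. Choose a unit $\eta_2\in\Q(i,\sqrt\varpi)$ of that norm. By Lemma \ref{kub}, $\lambda\eta_0\eta_1\eta_2=\xi^2$ with $\lambda\in\Q(i)^\times$ and $\xi\in L$. The valuation of $\lambda$ is even at the primes unramified in $L$, and $\varpi,i\bar\varpi$ are squares in $L$. So we may take $\lambda\in\mu_4\cup(1+i)\mu_4$. Now $1+i=-(1+\sqrt2)(1-\zeta)^2$, and $1+\sqrt2$ has nontrivial type. Therefore $\lambda\in\mu_4$, and $\xi$ is a unit with $(\Nm_{L/\kk}\xi)^2=\pm\eta_0^2$.
\end{proof}

\section{Presentation of $\Gamma=\Gal(\kk^\infty/\Q)$}

From now on $p\in\cP$. Put $W=\Gal(\kk^\infty/F)$ and $H=\Gal(\kk^\infty/\kk^*)$. The completions of $\kk^\infty$ at $2$ and $p$ are unramified over $\Q_2(\zeta)$ and $\Q_p(\sqrt p)$. So there are decomposition groups $V\times\langle\varphi\rangle$ and $\langle\tau\rangle\times\langle\sigma\rangle$, where $V=\{1,x,y,z\}\simeq\Gal(F/\Q)$, $\tau^2=1$, and $\varphi,\sigma\in H$ are Frobenius elements. Let $\iota\in xH$ be a complex conjugation.

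By Minkowski's theorem and the Frattini argument, $\Gamma=\Gamma_0/R$, where $\Gamma_0=V*\langle\tau\rangle$ is the free pro-$2$ product. Put $(\tau_1,\dots,\tau_4)=(\tau,\tau^x,\tau^y,\tau^z)$, so that $x,y,z$ act as $(12)(34)$, $(13)(24)$, $(14)(23)$. The preimage $W_0$ of $W$ is the free product of the $\langle\tau_j\rangle$. The preimage $H_0$ of $H$ is free on $\tau_1\tau_2,\tau_1\tau_3,\tau_1\tau_4$.

Let $D_n$ be the Zassenhaus filtration of $W_0$ and $L_n=D_n/D_{n+1}$. By Jennings' theorem, $\bigoplus L_n$ is the restricted Lie algebra generated by the $T_j=\tau_j-1$ in $\mathcal A=\F_2\langle T_1,\dots,T_4\rangle/(T_j^2)$. We write $t_{ij}$ both for $[\tau_i,\tau_j]=(\tau_i\tau_j)^2$ and for its class. These six classes form a basis of $L_2$. Set
$$r_x=t_{12}+t_{34},\qquad r_y=t_{13}+t_{24},\qquad r_z=t_{14}+t_{23}.$$
For an $\F_2[V]$-module $M$ put $\rad M=(1+x)M+(1+y)M$.

\begin{lem}\label{lie}
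\begin{enumerate}
\item[(i)] $D_n\cap H_0$ is the Zassenhaus filtration of $H_0$.
\item[(ii)] $L_3$ is free of rank $2$ over $\F_2[V]$. The three elements $[T_1,r_v]$ span $L_3/\rad L_3$, and their only relation is that their sum is zero.
\item[(iii)] $U=\langle t_{12}^2,t_{13}^2,t_{14}^2\rangle+[T_1,L_3]$ meets $\rad L_4$ trivially.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\mathcal B$ be the subalgebra generated by $X_j=T_1+T_j$, $j=2,3,4$. Since $T_1X_j=X_jT_1+X_j^2$, we have $\mathcal A=\mathcal B+\mathcal BT_1$. As $\dim\mathcal A_n=3^n+3^{n-1}$, the algebra $\mathcal B$ is free on the $X_j$, which gives (i).

(ii) We have $[T_i,[T_i,\cdot]]=0$. So $L_3$ is the sum of four planes, indexed by the triples of distinct indices, and $V$ permutes them freely. The $[T_1,r_v]$ are $V$-conjugate to the three terms of the Jacobi identity for $T_2,T_3,T_4$.

(iii) Split $L_4$ and $U$ according to the shape of the multidegree. The part of shape $(2,2)$ has basis $t_{ij}^2$, and the $t_{1j}^2$ lie in different orbits. In shape $(2,1,1)$, the group $V$ permutes the repeated index freely, and in $U$ that index is $1$. The multilinear part has dimension $3!=6$. It is a quotient of the free module of dimension $8$ induced from the multilinear part of $U$. An element outside the radical of a free module generates a submodule of dimension $4$. So the kernel, of dimension $2$, lies in the radical, and the claim follows.
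\end{proof}

Since $H$ has rank $3$, we have $R\subseteq D_2$. Thus $W$ has rank $4$, and $\kk^\infty$ contains a field $F(\sqrt\pi)$ ramified over $F$ only at the prime $(\pi)$ belonging to $\tau_1$. Then $\pi$ is a square modulo $4$. As $\zeta$ and $1+\sqrt2$ generate $(\Z[\zeta]/2)^\times$, we may take $\pi\equiv1\bmod4$. We denote by $\pi_j$ the conjugate belonging to $\tau_j$. Conversely, if $\pi\equiv1\bmod 4$ has prime norm, the product formula makes $\zeta$ and $1+\sqrt2$ squares modulo $\pi$, so that $\Nm\pi\in\cP$.

Choose arbitrary lifts of $\varphi,\sigma,\iota$ to $\Gamma_0$. Put $q_v=[\varphi,v]$, and let $\rho_1,\dots,\rho_4$ be the conjugates of $[\tau,\sigma]$ by $1,x,y,z$.

\begin{thm}\label{pres}
The group $R$ is the normal closure
\begin{enumerate}
\item[(a)] in $\Gamma_0$, of $q_x,q_y,\iota^2$;
\item[(b)] in $\Gamma_0$, of $q_x,q_y,\rho_1$;
\item[(c)] in $H_0$, of $q_x,q_y,[q_x,\tau],[q_y,\tau],\rho_1,\dots,\rho_4$.
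\end{enumerate}
Moreover $V$ acts trivially on $M=R/R^2[R,W_0]\langle\rho_1,\dots,\rho_4\rangle$.
\end{thm}
\begin{proof}
Suppose (a) or (b) fails. Then the listed elements vanish in a quotient $E$ of $\Gamma_0$ which is a central extension of $\Gamma$ by $\Z/2$. It is a Frattini extension, because $R\subseteq H_0=\Phi(\Gamma_0)$.

The map $G_\Q\to\Gamma$ lifts locally to $E$, with the same order of inertia, at every place except possibly $p$ in case (a) and $\infty$ in case (b). By reciprocity in the Brauer group of $\Q$, it lifts globally, and every lift is onto. A quadratic character of $\Q$ can be prescribed on the inertia groups at the finite primes, provided it is trivial on almost all of them. After a twist, the global lift therefore agrees on inertia with our local lifts at the finite primes. In case (a), the inertia group at $p$ is cyclic and generated by a preimage of $\tau$, so it still has order $2$. The lift thus cuts out an unramified $2$-extension of the totally imaginary field $\kk$ larger than $\kk^\infty$, which is absurd.

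We have $W=G_S/\langle\!\langle\tau_j^2\rangle\!\rangle$ for $S=\{\pi_1,\dots,\pi_4\}$, so $\dim M\le2$ by Theorem \ref{Koch}. By (b), $q_x$ and $q_y$ generate the module $M$. Since $v\mapsto q_v$ is a cocycle,
$$(1+x)q_x=(1+y)q_y=0,\qquad(1+y)q_x=(1+x)q_y.$$
If the last element were nonzero, it would form an independent triple with $q_x,q_y$, as one sees by applying $1+x$ and $1+y$. So $V$ acts trivially, and $q_x,q_y,\rho_1,\dots,\rho_4$ generate $R$ normally in $W_0$. Now (c) follows from $W_0=H_0\cup\tau_jH_0$ and $\rho_j^{\tau_j}=\rho_j^{-1}$.
\end{proof}

\section{The $2$-class numbers of $\Q(\sqrt{2p})$, $\Q(\sqrt{-2p})$ and $\Q(\sqrt{-p})$}

For $a\in D_2$, let $a_v\in\F_2$ be the sum of its coefficients in $L_2$ at the two terms of $r_v$. The class of $\varphi$ in $L_1\simeq\F_2[V]$ is $V$-fixed. Hence
$$\varphi=\Omega^\kappa e,\qquad\Omega=\tau_1\tau_2\tau_3\tau_4,\quad\kappa\in\{0,1\},\quad e\in D_2,$$
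and $\kappa=0$ exactly when $\pi$ is a square in $\Q_2(\zeta)$. Write $\iota=xg$. As $\iota^2=g^xg\in D_2$, the class of $g$ lies in $(1+x)L_1$. After conjugating $\iota$ we may assume $g\in D_2$. Reordering the factors of $\Omega^x$ and $\Omega^y$ gives, in $L_2$,
\begin{equation}\label{quad}
q_x=\kappa r_x+e_yr_y+e_zr_z,\quad q_y=e_xr_x+\kappa r_y+(\kappa+e_z)r_z,\quad\iota^2=g_yr_y+g_zr_z.
\end{equation}
By Theorem \ref{pres}(a), the image $R_2$ of $R$ in $L_2$ lies in $\langle r_x,r_y,r_z\rangle$. If $\sigma$ has class $\sum s_j(T_1+T_j)$, then $\rho_1$ has class $\sum s_jt_{1j}$, so all $s_j$ vanish. Thus $\sigma\in D_2$, and $q_x,q_y$ span $R_2$ by Theorem \ref{pres}(b).

\begin{lem}\label{cl}
We have $h(-p)\equiv8(\kappa+e_x+e_z)$ and $h(-2p)\equiv8(e_x+e_y)$ modulo $16$. Also, $16\mid h^+(2p)$ if and only if $e_y=e_z$ and $g_y=g_z$.
\end{lem}
\begin{proof}
Let $k_v=\Q(\sqrt{2p}),\Q(\sqrt{-p}),\Q(\sqrt{-2p})$ for $v=x,y,z$. The nontrivial inertia groups of $\kk^\infty/k_v$ at finite primes are the conjugates of $\langle v\rangle$. Killing $v$ maps $\Gamma_0$ onto a pro-dihedral group $\langle s,\tau\rangle$, in which $k_v$ corresponds to the group generated by $d=s\tau$. So the image of $R$ in $\langle d\rangle$ has index equal to the narrow $2$-class number of $k_v$.

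Let $d^{\lambda_v(a)}$ be the image of $a\in H_0$. By Theorem \ref{pres}(a), the image of $R$ is generated by $d^{2\lambda_v(\varphi)}$, together with $d^{2\lambda_x(g)}$ if $v=x$. For $a\in D_2$ we have $\lambda_v(a)\equiv4\sum_{v'\ne v}a_{v'}\bmod8$. Finally $\lambda_x(\Omega)=\lambda_z(\Omega)=0$ and $\lambda_y(\Omega)=\pm4$.
\end{proof}

\begin{lem}\label{ex}
If $\kappa=0$, then $e_x=0$.
\end{lem}
\begin{proof}
Let $\psi:W_0\rtimes\langle x\rangle\to\langle x\rangle*\langle\tau\rangle$ kill $\tau_3$ and $\tau_4$, and put $d=x\tau$. Then $\psi(D_2)=\langle d^4\rangle$ and $\psi(D_3)=\langle d^8\rangle$. The subgroup $\langle d\rangle$ defines a quadratic extension $K$ of $\Q(\sqrt2)$, ramified at $\sqrt2$ and at just one prime above $p$. It is totally imaginary because $g\in D_2$, and its only roots of unity are $\pm1$. Since $\tau_3,\tau_4$ act trivially on $K_2^{(1)}$, we have $\Gal(K_2^{(1)}/K)=\langle d\rangle/\psi(R)$.

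The prime $\mathfrak t$ of $K$ above $2$ is not principal. Indeed, a generator $\alpha$ would satisfy $\bar\alpha=\pm\alpha$. Writing $K=\Q(\sqrt2,\sqrt\delta)$ with $\delta$ odd, either $\alpha$ or $\alpha\sqrt\delta$ would lie in $\Q(\sqrt2)$ and have odd valuation at $\mathfrak t$, which is impossible. So $[\mathfrak t]$ has order $2$, and its Frobenius $\psi(\varphi)\in\langle d^4\rangle$ is not in $\psi(R)$. Hence $\psi(R)\subseteq\langle d^8\rangle$. But $\psi(q_y)\equiv d^{4e_x}\bmod\langle d^8\rangle$ by \eqref{quad}.
\end{proof}

Combining the two lemmas with \eqref{quad} gives the following.

\begin{cor}\label{16}
The following are equivalent: {\rm(i)} $16$ divides $h^+(2p)$, $h(-2p)$ and $h(-p)$; {\rm(ii)} $\kappa=0$, and $16$ divides $h(-2p)$ and $h(-p)$; {\rm(iii)} $\kappa=e_x=e_y=e_z=0$; {\rm(iv)} $R\subseteq D_3$.
\end{cor}

\section{Finite towers}

\begin{thm}\label{fin}
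If $h^+(2p)=h(-2p)=h(-p)=8$, then $\Gamma$ is finite.
\end{thm}
\begin{proof}
Lemmas \ref{cl} and \ref{ex} leave two cases.
\begin{itemize}
\item $\kappa=0$. Then $e_x=0$, $e_y=e_z=1$, $g_y\ne g_z$, and $R_2=\langle r_y,r_z\rangle$.
\item $\kappa=1$. Then $e_z=e_x\ne e_y$, and $R_2=\langle r_x+r_y,r_y+r_z\rangle$.
\end{itemize}
In both cases $R_2$ is a plane not containing $r_x+r_y+r_z$. By Lemma \ref{lie}(ii) and Nakayama's lemma, $[T_1,R_2]$ generates the module $L_3$. So the third and fourth Zassenhaus subgroups of $W$ coincide. With $A=[W,W]=\Phi(W)$, this says $A^2[A,W]=A^2[A,W,W]$. Hence $[A,W]\subseteq A^2$, and $A/A^2=L_2/R_2$ has dimension $4$.

Next, $[A,A]\subseteq[A,W,W]\subseteq[A^2,W]$. Modulo $C=A^4[A,A]^2[A,A,A]$, the group $A^2$ is central in $A$ and has exponent at most $2$. Thus $[a^2,w]=[a,w]^a[a,w]\in C$ for $a\in A$ and $w\in W$. So $[A,A]\subseteq C$, which forces $[A,A]\subseteq A^4$.

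Suppose $A$ is infinite. Theorem \ref{pow} gives a nonzero Lie algebra $\mathfrak g$ of dimension at most $4$ over $\Q_2$. It is perfect, because class numbers are finite. So it is a form of $\mathfrak{sl}_2$, and $\Gamma$ acts on it through $\mathrm{SO}_3(\overline{\Q}_2)$. The action of $V$ is faithful, since otherwise $W$ would act through a solvable group generated by two involutions. A four-group in $\mathrm{SO}_3$ fixes no nonzero vector. Hence every $V$-fixed element of $A$ has logarithm $0$.

If $\kappa=0$, the classes of $\varphi,g,t_{12},t_{34}$ span $L_2/R_2$. The first element is $V$-fixed, and $x$ inverts the other three. If $\kappa=1$, then $\varphi^2$ has class $r_x+r_y+r_z$, so $\varphi^2,t_{12},t_{13},t_{14}$ span $L_2/R_2$. The first is $V$-fixed, and $\tau_1$ inverts the other three. In either case $-1$ is an automorphism of $\mathfrak g$. Then $\mathfrak g$ is abelian, a contradiction.
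\end{proof}

\section{Infinite towers}

In this section the conditions of Corollary \ref{16} hold. Let $R_3$ be the image of $R$ in $L_3$, and let $\mathcal N$ be the $\F_2[V]$-module $D_3/D_5$. As $L_3$ is free, $L_4\cap\rad\mathcal N=\rad L_4$.

\begin{lem}\label{radl}
After a conjugation of $\iota$, the classes of $q_x,q_y,\iota^2$ lie in $\rad\mathcal N$.
\end{lem}
\begin{proof}
Let $\{i,j,k,l\}=\{1,2,3,4\}$. The radical of $L_4$ contains $t_{ij}^2+t_{kl}^2$. It also contains
$$[t_{ij},t_{kl}]=(1+v)[T_i,[T_j,t_{kl}]],\qquad v=(ij)(kl).$$

By Corollary \ref{16}(iii), $\varphi$ is a product of some of $t_{12}t_{34}$, $t_{13}t_{24}$, $t_{14}t_{23}$ and an element of $D_3$. An element $v\in V$ acts on $a=t_{ij}t_{kl}$ by inverting both factors or neither, and possibly exchanging them. So $[a,v]\in\rad L_4$. For $a\in D_3$ we have $[a,v]=(1+v)a$. Since $D_2$ acts trivially on $\mathcal N$, the class of $q_v$ is the sum of these terms.

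The class of $g$ in $L_2$ is $x$-fixed, and conjugating $\iota$ by $D_2$ changes it by an arbitrary element of $(1+x)L_2$. So we may take $g=t_{12}^at_{34}^bg'$ with $a,b\in\{0,1\}$ and $g'\in D_3$. Then $\iota^2=g^xg$ has class $ab[t_{12},t_{34}]+(1+x)g'$.
\end{proof}

\begin{lem}\label{red}
If {\rm(R)} holds, the class of $\sigma$ in $L_2$ lies in $\langle t_{12},t_{13},t_{14}\rangle$.
\end{lem}
\begin{proof}
Write this class as $\sum s_{ij}t_{ij}$. The class of $\rho_1$ in $L_3$ is $[T_1,s_{34}r_x+s_{24}r_y+s_{23}r_z]$. It lies in $\rad L_3$, by Lemma \ref{radl} and Theorem \ref{pres}(a). So $s_{23}=s_{24}=s_{34}$ by Lemma \ref{lie}(ii).

After conjugating (R), we have $(\pi',\pi'',\pi''')=(\pi_i,\pi_j,\pi_1)$. Since $R\subseteq D_3$, the group $W$ has a dihedral quotient of order $8$ generated by $\tau_i,\tau_j$, in which the other two generators vanish. Its field $F_{ij}$ is cyclic over $F(\sqrt{\pi_i\pi_j})$ and unramified over $F$ outside $\pi_i\pi_j$. We have $s_{ij}=0$ exactly when $\pi_1$ splits completely in $F_{ij}$.

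The element $\beta=X+Y\sqrt{\pi_i}$ has norm $\pi_jZ^2$, so it solves the same embedding problem. Therefore $F_{ij}=F(\sqrt{\pi_i},\sqrt{\pi_j},\sqrt{\lambda\beta})$ for some $\lambda\in F^\times$. Away from $2\pi_i\pi_j$, the element $\beta$ is coprime to its conjugate and has even valuations. So, up to squares, $\lambda$ is a product of units, $1-\zeta$, $\pi_i$ and $\pi_j$. All of these are squares modulo $\pi_1$: the units and $1-\zeta$ by $\kappa=0$ and the product formula, and $\pi_i,\pi_j$ because $\sigma\in D_2$. Hence (R) gives $s_{ij}=0$.
\end{proof}

\begin{thm}\label{inf}
If the conditions of Corollary {\rm\ref{16}} and {\rm(R)} hold, then $\Gamma$ is infinite.
\end{thm}
\begin{proof}
Since $[\tau_1,t_{1j}]=t_{1j}^2$, Lemma \ref{red} shows that $\rho_1\in D_4$, with class in $U$. The map $R\to L_3$ therefore factors through $M$, and $V$ acts trivially on $R_3$. It follows that $[T_j,r]\equiv[T_1,r]\bmod\rad L_4$ for $r\in R_3$.

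By Lemma \ref{radl} and Theorem \ref{pres}(a), the image of $R$ in $\mathcal N$ is thus contained in $\rad\mathcal N+[T_1,R_3]$. We are free to multiply the lift $\sigma$ by an element of $R$. This changes the class of $\rho_1$ by an arbitrary element of $[T_1,R_3]\subseteq U$. So we can place that class in $U\cap\rad\mathcal N$, which is zero by Lemma \ref{lie}(iii). Then all $\rho_j$ lie in $D_5$.

By Theorem \ref{pres}(c) and Lemma \ref{lie}(i), $H$ has three generators and eight relations, of depths at least $3,3,4,4,5,5,5,5$. At $t=0.47$,
$$1-3t+2t^3+2t^4+4t^5=-0.013\ldots<0.$$
So $H$ is infinite by Theorem \ref{GS}.
\end{proof}

\section{Distribution of $h(-2p)$ and $h(-p)$ modulo $16$}

Let $\gamma$ be an integral $2\times2$ matrix of determinant $m$, and $Q$ an integral binary form of even degree. Put $\chi_Q(\gamma)=0$ if $m=0$ or if $\gamma$ vanishes modulo an odd prime. Otherwise put
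$$\chi_Q(\gamma)=\prod_{r^j\| m,\ r\text{ odd prime}}\Big(\frac{Q(\mathbf v_r)}r\Big)^j,$$
where $\mathbf v_r$ is any nonzero row of $\gamma$ modulo $r$.

Write $\alpha\equiv1\bmod4$ as $a+bi+c\omega+di\omega$. Then $a$ is odd, $4\mid b$, and $c,d$ are even. We identify $\alpha$ with $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and set
$$f_1(\alpha)=\chi_{X^2+Y^2}(\gamma),\qquad f_2(\alpha)=\chi_{X^2+2Y^2}(\gamma^{\mathsf T}).$$
For odd $\alpha$ put $s_y(\alpha)=(\alpha^y/\alpha)_4$ and $s_z(\alpha)=(\alpha^z/\alpha)_8$. The sign $\sim$ denotes equality up to a root of unity depending only on the variables modulo a fixed large power $P_0$ of $2$. Since $y$ fixes $i$ and $z$ cubes $\zeta$, the reciprocity laws in $F$ give
\begin{equation}\label{tw}
s_v(\alpha\beta)\sim s_v(\alpha)s_v(\beta)\Big(\frac{\alpha}{\beta^v}\Big)\qquad(v=y,z).
\end{equation}
The next lemma is close to computations in \cite{KM,Koy}.

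\begin{lem}\label{sym}
If $\alpha\equiv1\bmod4$ and $m\ne0$, then $s_y(\alpha)\sim f_1(\alpha)$ and $s_z(\alpha)\sim f_2(\alpha)$. If $\Nm\alpha=p$ is prime, then $(-1)^{h(-2p)/8}\sim f_1(\alpha)$ and $(-1)^{h(-p)/8}\sim f_2(\alpha)$.
\end{lem}
\begin{proof}
Write $\alpha=A+B\omega=C+Di$, with $A=a+bi$, $B=c+di$, $C=a+c\omega$, $D=b+d\omega$. Modulo $\alpha$ we have $\alpha^y\equiv2A$ and $\alpha^z\equiv2C$. By reciprocity,
$$s_y(\alpha)\sim(B/A)_{4,F}=(B/A)_{2,\Q(i)},\qquad s_z(\alpha)\sim(D/C)_{8,F}=(D/C)_{2,\Q(\omega)}.$$
For the last equality, a split prime contributes an octic symbol times its cube. An inert prime has norm $n\equiv3\bmod8$, and $(n^2-1)/8$ is an odd multiple of $(n-1)/2$.

Both $(B/A)_2$ and $f_1$ vanish exactly when $A,B$ have a common factor, and both are unchanged by $A\mapsto A+8tB$, $t\in\Z$. So we may assume that $n=a^2+b^2\equiv1\bmod8$ is prime to $m$. Then $aB\equiv im\bmod A$ gives $(B/A)_2=(\frac{am}n)=(\frac mn)=f_1$. The same argument with columns, $n=a^2+2c^2$ and $aD\equiv\omega m\bmod C$, gives $(D/C)_2\sim f_2$.

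Now let $\Nm\alpha=p$. We have $\alpha\alpha^x=u-2m\sqrt2$ with $u=a^2+b^2+2c^2+2d^2\equiv1\bmod8$. From $2u\equiv\alpha^y\alpha^z\bmod\alpha$ we get $(\frac up)_4\sim s_ys_z^2\sim f_1$. Take $u_1=u+2|m|$ and $w_1=u+4|m|$. Then $u_1\equiv u(1\pm1/\sqrt2)\bmod\alpha$, and the two signs differ by the quartic residue $(1+\sqrt2)^2$. So $(\frac{u_1}p)_4\sim f_1$. Also $(\frac{2w_1}{u_1})=(\frac{-2u}{u_1})\sim(\frac mu)$. Modulo an odd prime dividing $m$ we can write $\gamma\equiv(a_1,a_2)^{\mathsf T}(b_1,b_2)$, and then $u\equiv(a_1^2+2a_2^2)(b_1^2+b_2^2)$. Hence $(\frac mu)=f_1f_2$. Apply Proposition \ref{LW}.
\end{proof}

\begin{lem}\label{bur}
There is an absolute $\eta>0$ with the following property. Put $E=N^\eta$. Let $q,q'$ be nonproportional positive definite integral binary quadratic forms, with coefficients bounded by $E$, whose values at primitive vectors are not divisible by $4$. Let $\Psi$ be supported in $[-N,N]^4$, with $|\Psi|\le1$ and $|\nabla\Psi|\le E/N$. Then the sum of $\Psi(\gamma)\chi_{qq'}(\gamma)$ over any residue class to a modulus $P\le E$ is $O(N^4/E)$.
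\end{lem}
\begin{proof}
We follow Burgess \cite{Bu}. Put $Q=qq'$ and $J=N^{1/100}$. The sign $\lesssim$ hides a factor $E^{O(1)}$, with absolute exponent.

Write the first row as $t(a_1,b_1)$ with $a_1,b_1$ coprime. Discard the $O(N^2/E)$ rows with $t>E$ or of length less than $N/E$. The odd part $\Delta$ of $Q(a_1,b_1)$ then satisfies $N^4\lesssim\Delta\lesssim N^4$. Let $\Delta_1$ be the product of the primes dividing $\Delta$ to an odd power. The gcd of $q(a_1,b_1)$ and $q'(a_1,b_1)$ divides the nonzero resultant of $q,q'$. So if $\Delta_1\le J^{11}$, then $q(a_1,b_1)$ is a square times an integer $\lesssim J^{11}$. This happens for $\lesssim NJ^{11}$ rows, which we also discard.

Fix one of the remaining rows, and put $n=a_1d-b_1c$. With a star denoting the positive odd part,
$$\chi_Q(\gamma)=\Big(\frac{Q(c,d)}{t^*}\Big)\Big(\frac{Q(a_1,b_1)}{n^*}\Big).$$
Take $2^k\asymp E$, and discard the $O(N^2/E)$ pairs $(c,d)$ with $2^k\mid n$. On each other class modulo $P'=2^{k+3}tP$, reciprocity makes $\chi_Q$ a constant multiple of $(\frac n\Delta)$. It suffices to prove that $\Sigma=\sum\Psi\cdot(\frac n\Delta)$, taken over one such class, is $\lesssim N^2J^{-1/12}$.

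Put $Z=NJ^{-5/4}$. By inclusion and exclusion, there are $\gtrsim Z^2$ pairs $(c_1,d_1)\in[1,Z]^2$ with $n_1=a_1d_1-b_1c_1$ prime to $\Delta$. Shift $(c,d)$ by $jP'(c_1,d_1)$, $1\le j\le J$, and average. This gives
$$|\Sigma|\lesssim N^2J^{-1/4}+\frac1{Z^2J}\sum_{\xi\bmod\Delta}\nu(\xi)|T(\xi)|,\qquad T(\xi)=\sum_{j\le J}\Big(\frac{\xi+jP'}\Delta\Big),$$
where $\nu(\xi)$ counts the $(c,d,c_1,d_1)$ with $n\equiv\xi n_1\bmod\Delta$.

Clearly $\sum\nu\ll N^2Z^2$. Also $\sum\nu^2\lesssim N^2Z^2$. Indeed, once $n,n_1'$ are given, the congruence $n'n_1\equiv nn_1'$ leaves $\lesssim1$ values for the nonzero integer $n'n_1$. Each has $\lesssim1$ factorizations, and each factor comes from $\lesssim1$ pairs.

Expand $\sum|T|^6$. There are $O(J^3)$ sextuples of shifts in which every entry is repeated. For any other sextuple, Weil's bound applies at all primes of $\Delta_1$ except the divisors of an integer at most $P'J^5$. The complete sum is then $\lesssim\Delta(J^5/\Delta_1)^{1/2}\le\Delta J^{-3}$. So $\sum|T|^6\lesssim N^4J^3$. By H\"older's inequality, the second term above is
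$$\lesssim(Z^2J)^{-1}(N^2Z^2)^{5/6}(N^4J^3)^{1/6}=N^2J^{-1/12}.\qedhere$$
\end{proof}

\begin{thm}\label{dens}
Each of the four values of $(h(-2p),h(-p))$ modulo $16$ is taken on a subset of $\cP$ of natural density $1/64$ among all primes.
\end{thm}
\begin{proof}
Let $f\in\{f_1,f_2,f_1f_2\}$ and $0\le\Phi\in C_c^\infty((0,\infty)^2)$. Let $\Phi_N(\alpha)$ equal $\Phi(|\alpha|/N,|\alpha^y|/N)$ on one class modulo $P_0$ that is $1$ modulo $4$, and $0$ elsewhere. By Lemma \ref{sym} and a partition of unity for the action of the units, it suffices to show
\begin{equation}\label{goal}
\sum_\alpha\Lambda(\alpha)\Phi_N(\alpha)f(\alpha)=o(N^4),
\end{equation}
where $\Lambda$ is the von Mangoldt function of $F$.

\emph{Step 1: a small prime factor of the determinant.} This step is in the spirit of \cite{Ka}. Fix $B>1$, and let $\ell$ run over the primes in $[(\log N)^{24},(\log N)^{24B}]$. Put $Y(\alpha)=\#\{\ell:\ell\| m\}$ and $\lambda=\sum1/\ell=\log B+o(1)$. A proportion $1/\ell+O(1/\ell^2)$ of the invertible classes modulo $\ell^2$ satisfy $\ell\|m$. So Theorem \ref{an}(i) gives $\sum\Lambda\Phi_N(Y-\lambda)^2\ll\lambda N^4$ for large $N$, with a constant independent of $B$. Inserting the weight $Y/\lambda$ in \eqref{goal} therefore costs $O(N^4\lambda^{-1/2})$. As $B$ is arbitrary, it is enough to prove
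\begin{equation}\label{ell}
\sum_{\alpha:\ \ell\|m}\Lambda(\alpha)\Phi_N(\alpha)f(\alpha)\ll_B N^4\ell^{-5/4}(\log N)^5.
\end{equation}

\emph{Step 2: Vaughan's identity.} Fix $\delta>0$, small in terms of $\eta$. On the support of $\Phi_N$,
$$\Lambda(\alpha)=\sum_{\mathfrak{de}\mid\alpha,\ \Nm\mathfrak e>N^\delta}\mu(\mathfrak d)\Lambda(\mathfrak e)=\Lambda_1(\alpha)+\Lambda_2(\alpha),$$
where $\Lambda_1$ collects the terms with $\Nm\mathfrak d\le N^\delta$. The contribution of $\Lambda_2$ is a bilinear sum over factorizations of $\alpha$ into two balanced factors of norm greater than $N^\delta$. Split the factors into dyadic ranges and classes modulo $P_0\ell^2$, and separate them in $\Phi$ by Mellin inversion. Lemma \ref{sym}, \eqref{tw} and Theorem \ref{an}(ii) then give a power saving.

Since $\sum_{\mathfrak e\mid\mathfrak a}\Lambda(\mathfrak e)=\log\Nm\mathfrak a$, the function $\Lambda_1$ is a sum of $N^{O(\delta)}$ terms $(c_1+c_2\log\Nm\alpha)1_{\mathfrak n\mid\alpha}$, with $\Nm\mathfrak n\le N^{2\delta}$ and $c_j\ll\log N$. Moreover
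\begin{equation}\label{div}
\Lambda_1(\alpha)\ll(\log N)\,\#\{\mathfrak d\mid\alpha:\ \Nm\mathfrak d\le N^\delta,\ (\mathfrak d,2\ell)=1\}.
\end{equation}

\emph{Step 3: factoring the matrix.} Transposing if $f=f_2$, we have $f=\chi_q(\gamma)\chi'(\gamma^{\mathsf T})$. Here $q$ is $X^2+Y^2$ or $X^2+2Y^2$, and $\chi'$ is $1$ or $\chi_{X^2+2Y^2}$. Choose a reduced basis matrix $G$ for each of the $\ell+1$ lattices of index $\ell$ in $\Z^2$. If $\ell\|m$, then $\gamma=\gamma'G$ for exactly one $G$, and $\ell\nmid\det\gamma'$. Put $q_G(\mathbf v)=q(\mathbf vG)$. Then $f$ is $\chi_{q_G}(\gamma')\chi'(\gamma'^{\mathsf T})$ times a factor depending only on $G$ and $\gamma'\bmod\ell$. Let $c_G(\gamma')$ be this factor times $(\Lambda_1\Phi_N)(\gamma'G)$, or $0$ if $\ell\mid\det\gamma'$. The contribution of $\Lambda_1$ is
$$\sum_{\gamma'}\chi'(\gamma'^{\mathsf T})\sum_Gc_G(\gamma')\chi_{q_G}(\gamma').$$
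Counting lattice points with \eqref{div} bounds both $\sum_{\gamma'}|c_G|$ and $\sum_{\gamma'}|c_G|^2$ by $O(N^4\ell^{-2}(\log N)^5)$.

Only $O(\ell^{3/4})$ of the lattices contain a nonzero vector shorter than $\ell^{3/8}$, and their contribution satisfies \eqref{ell}. For the others $G\ll\ell^{5/8}$, so $\gamma'$ lies in a box with $O(N^4\ell^{-3/2})$ points. By the Cauchy--Schwarz inequality, the square of their contribution is
$$\ll N^4\ell^{-3/2}\sum_{G,G'}\Big|\sum_{\gamma'}c_G(\gamma')c_{G'}(\gamma')\chi_{q_Gq_{G'}}(\gamma')\Big|.$$
If $q_G$ and $q_{G'}$ are proportional, they are equal, and $G^{-1}G'$ is an isometry of $q$ with denominator dividing $\ell$. There are $O(1)$ such isometries. So these pairs contribute $O(N^4\ell^{-1}(\log N)^5)$ to the sum over $G,G'$. For any other pair, expanding $\Lambda_1$ gives $N^{O(\delta)}$ sums covered by Lemma \ref{bur}, with total $O(N^{4-\eta+O(\delta)})$. This proves \eqref{ell}.
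\end{proof}

\section{Proof of the main theorem}

Parts (1) and (2) are Theorem \ref{cap}. By Proposition \ref{LW}(i), the primes in (3) are the $p\in\cP$ with $h(-2p)=h(-p)=8$. So (3) follows from Theorems \ref{fin} and \ref{dens}. The criterion in (4) is Theorem \ref{inf}. For the examples we check Corollary \ref{16}(ii) and (R).

\emph{The prime $p=9473$.} It is the norm of $\pi=-7+4\zeta+4\zeta^2+8\zeta^3$, since $\pi\pi^y=97-8i$. As $\pi\equiv1\bmod4(1-\zeta)$, we have $p\in\cP$ and $\kappa=0$. Further,
$$p=145^2-2\cdot76^2=2\cdot69^2-7^2,\qquad145\cdot14^2\equiv1,\quad69\cdot33^2\equiv193^2\pmod p,$$
and $(\frac{14}p)=(\frac{33\cdot193}p)=(\frac{14}{69})=1$. By Proposition \ref{LW}, $16$ divides $h(-2p)$ and $h(-p)$.

For (R) use $\pi+\pi^z=(2+3\omega)^2$. Modulo $\pi^y$ we have $\zeta\equiv6050$, $2+3\omega\equiv3764$ and $\pi\equiv83\equiv2782^2$. Finally $3764-2782=2\cdot491$ is a square modulo $p$, because $p\equiv12^2\bmod491$.

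\emph{The primes $p=(512n^2-1023)^2+4096$.} Here $p$ is the norm of $\pi=1+32i+16n\omega$, which is a fourth power in $\Q_2(\zeta)$. So $p\in\cP$, $\kappa=0$, and every unit of $\Z[\zeta,\frac12]$ is a quartic residue modulo $\pi$. Take $u=512n^2+1025$, $w=1024n$, $u_1=u+w$ and $w_1=u+2w$. Modulo $\pi$, both $u$ and $u_1$ are $n$ times such a unit. Hence
$$\Big(\frac up\Big)_4=\Big(\frac{u_1}p\Big)_4=\Big(\frac\pi n\Big)_{4,F}=\Big(\frac{1+32i}n\Big)_{2,\Q(i)}=\Big(\frac{1025}n\Big)=1,$$
since $5\nmid n$ and $n\equiv1\bmod41$. Likewise $(\frac{2w_1}{u_1})=(\frac wu)=(\frac{1025}n)=1$. So $16$ divides $h(-2p)$ and $h(-p)$.

For (R) use $\pi^x+\pi=(\sqrt2)^2$. Modulo $\pi^y$ we have $\pi^x\equiv-64i=S^2$ with $S=4\sqrt2(i-1)$, and $\sqrt2+S=\sqrt2(1+2i)^2$ is a nonzero square. \qed

\end{document}
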